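\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Trap}{Trap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[Limit-Periodic Operators in Every Dimension]{Generic Singular Continuous Spectrum for Limit-Periodic Schr\"odinger Operators in Every Dimension}
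\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Schr\"odinger operators on $\Z^d$, $d\ge 2$, whose potentials are obtained by sampling a continuous function along a free minimal action by translations on a Cantor group. For every such action and a generic sampling function, we prove that the spectrum is purely singular continuous for every phase, and that every spectral measure, as well as the density of states measure, is carried by a set of Hausdorff dimension zero. No separability or largeness of the potential is assumed. As a consequence, quasi-periodic operators on $\Z^d$ with generic frequencies and generic continuous sampling functions almost surely have purely singular continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spectral type of limit-periodic Schr\"odinger operators on $\Z^d$. For $d=1$ the picture is fairly complete; see the survey \cite{df}. Avila \cite{a} introduced the method of fixing a Cantor group and varying the sampling function, and used it to produce spectra of zero measure. Damanik and Gan then set out to determine which spectral types occur in this class. They showed that purely singular continuous spectrum is generic \cite{dg1}, and that a dense set of sampling functions combines it with positive Lyapunov exponents and a spectrum of Hausdorff dimension zero \cite{dg2}. Our aim is to determine the generic spectral type in all dimensions.

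For $d\ge2$, each basic spectral type is known to occur. Very fast periodic approximation leads to absolutely continuous spectrum; see Kr\"uger \cite{k} and, in the continuum, Karpeshina and Lee \cite{kl}. There are localized examples at large coupling \cite{p,dg3}. Closest to the present work is the paper \cite{dfg} of Damanik, Fillman, and Gorodetski, who obtain singular continuous spectrum of dimension zero for potentials of the form $V_1(\ell_1)+\dots+V_d(\ell_d)$. These potentials form a nowhere dense set, and their analysis reduces to one dimension. Generic absence of eigenvalues follows from soft arguments of the kind introduced by Simon \cite{s}; see also \cite{hy}. What has to be decided, then, is whether absolutely continuous spectrum can withstand all uniformly small perturbations. We know of no published answer for any $d\ge2$.

In one dimension it cannot. Avila and Damanik \cite{ad} proved this for general ergodic potentials by Kotani theory, and the arguments in \cite{a,dg1,dg2} use transfer matrices. Neither tool is available on $\Z^d$, where a wave can go around an obstacle. For $d\ge3$ one should not expect help from small random perturbations either; indeed, the preprint \cite{o} announces absolutely continuous spectrum for the weakly disordered Anderson model in these dimensions. We will show that the generic limit-periodic operator is nevertheless singular in every dimension.

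We turn to the precise statements. Throughout, $d\ge2$. For bounded $V:\Z^d\to\R$, let
\[
[H_V u](\ell)=\sum_{|\ell'-\ell|=1}u(\ell')+V(\ell)u(\ell),\qquad u\in\ell^2(\Z^d),
\]
and let $\mu_{V,\ell}$ be the spectral measure of the indicator function $\one_\ell$ of the site $\ell$.

\begin{definition}
A Cantor system is a pair $(\Omega,\iota)$, where $\Omega$ is a totally disconnected compact Abelian group and $\iota:\Z^d\to\Omega$ is an injective homomorphism with dense image.
\end{definition}

For $f\in C(\Omega,\R)$ and $\omega\in\Omega$, put $V_{f,\omega}(\ell)=f(\omega+\iota(\ell))$. The density of states measure is
\begin{equation}\label{e.dos}
\nu_f=\int_\Omega \mu_{V_{f,\omega},0}\,d\omega,
\end{equation}
where $d\omega$ is Haar measure. Injectivity of $\iota$ says that the potentials have no common period.

\begin{definition}
A measure on $\R$ is zero-dimensional if it vanishes on the complement of a Borel set of Hausdorff dimension zero.
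\end{definition}

Our main result is the following.

\begin{theorem}\label{t.main}
Let $d\ge2$ and let $(\Omega,\iota)$ be a Cantor system. There is a dense $G_\delta$ set $\mathcal F\subset C(\Omega,\R)$ such that for every $f\in\mathcal F$:
\begin{itemize}
\item[(i)] for every $\omega\in\Omega$, the operator $H_{V_{f,\omega}}$ has purely singular continuous spectrum, and all its spectral measures are zero-dimensional;
\item[(ii)] the density of states measure $\nu_f$ is zero-dimensional.
\end{itemize}
\end{theorem}

If $\Omega$ is the profinite completion of $\Z^d$, then $C(\Omega,\R)$ is the Banach space of all limit-periodic potentials, so the theorem describes a generic element of that space. Part (ii) also carries over to quasi-periodic operators. Let $\T=\R/2\pi\Z$.

\begin{theorem}\label{t.qp}
Let $d\ge2$ and $q\ge1$. For every $\gamma$ in a residual subset of $(\T^q)^d$, there is a residual set of $f\in C(\T^q,\R)$ such that the operators with potentials
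\[
V(\ell)=f(\omega+\ell_1\gamma_1+\dots+\ell_d\gamma_d),\qquad \omega\in\T^q,
\]
have a zero-dimensional density of states measure and, for Lebesgue almost every $\omega$, purely singular continuous spectrum.
\end{theorem}

The key step is Proposition~\ref{p.step}. It says that an arbitrarily small perturbation of a periodic potential concentrates a fraction $c$ of the spectral measure of each site on a very thin set, where \emph{$c$ does not depend on the potential or its period}. This uniformity allows us to iterate.

The perturbation is a weak superposition of plane waves whose frequencies vary slowly in space. It couples a given Bloch wave to many others, and the energy of each of them is a function on phase space. With probability at least $c$, a bounded number of these functions cut out a small polytope at the given energy, and no other wave is resonant there. The coupling has rank one, so it separates the top eigenvalue of the resonant waves from the others, however many of them cross. The Bloch wave is then confined to the polytope for a time equal to a large power of the polytope's spatial size.

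The reflection of waves by gratings of slowly varying frequency is familiar from optics. The confinement estimate is a form of adiabatic decoupling (compare \cite{pst}), applied after a lift of the kind used in Aubry duality. The probability estimate uses moments in the spirit of Rogers \cite{r}, with integer matrices counted by their row spaces as in \cite{kz}. We prove everything we need from these sources.

\section{Preliminaries}

\subsection{Hausdorff Dimension and Spectral Measures}

For $s,\eta>0$, call $F\subset\R$ \emph{$(s,\eta)$-thin} if it is a union of finitely many open intervals $I_i$ with $\sum_i|I_i|^s<\eta$. For a probability measure $\mu$, let
\[
D_{s,\eta}(\mu)=\inf\{\mu(\R\setminus F): F \text{ is $(s,\eta)$-thin}\}.
\]
The measure of a closed set is upper semicontinuous under weak convergence, and hence so is $D_{s,\eta}$. The mass of the largest atom is upper semicontinuous as well. We will combine these facts with the weak continuity of $V\mapsto\mu_{V,\ell}$ under bounded pointwise convergence, which is seen by looking at moments.

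\begin{lemma}\label{l.dim}
If $D_{1/j,2^{-j}}(\mu)<2^{-j}$ for every $j\ge1$, then $\mu$ is zero-dimensional.
\end{lemma}

\begin{proof}
Choose $(1/j,2^{-j})$-thin sets $F_j$ with $\mu(\R\setminus F_j)<2^{-j}$. By the Borel--Cantelli lemma, $\bigcup_i\bigcap_{j\ge i}F_j$ has full measure. For fixed $s>0$, the set $F_j$ is $(s,2^{-j})$-thin once $j>1/s$. Thus each $\bigcap_{j\ge i}F_j$ has zero $s$-dimensional Hausdorff measure.
\end{proof}

\subsection{Cantor Systems and Limit-Periodic Potentials}

Let $(\Omega,\iota)$ be a Cantor system. The open subgroups of $\Omega$ form a neighborhood basis of $0$. There are countably many of them, since each is determined by its preimage in $\Z^d$. Choose a decreasing basis $\Omega_j$ of open subgroups and put $\Gamma_j=\iota^{-1}(\Omega_j)$. Then $\bigcap_j\Gamma_j=\{0\}$ and $\Z^d/\Gamma_j\cong\Omega/\Omega_j$. We identify $\Gamma_j$-periodic potentials with $\Omega_j$-invariant sampling functions. As $j$ varies, these are dense in $C(\Omega,\R)$. For periodic $V$, we write $\nu_V$ for the average of $\mu_{V,\ell}$ over a period, in agreement with \eqref{e.dos}.

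\begin{lemma}\label{l.per}
{\rm (i)} The increasing union of the sets $\Gamma_j^*=\{\xi\in\R^d:\xi\cdot\Gamma_j\subset2\pi\Z\}$ is dense in $\R^d$.

{\rm (ii)} Let $V$ be $\Gamma_{j_0}$-periodic and let $W$ be any periodic potential. There are $\Gamma_j$-periodic potentials $W_j$ with $\|W_j\|_\infty\le\|W\|_\infty$ and $\nu_{V+W_j}\to\nu_{V+W}$ weakly.
\end{lemma}

\begin{proof}
The image of $\bigcup_j\Gamma_j^*$ in $\T^d$ is a subgroup whose annihilator is $\bigcap_j\Gamma_j=\{0\}$. This gives (i). For (ii), restrict $W$ to a half-open Voronoi cell of $\Gamma_j$ and extend periodically. These cells are convex and their inradii tend to infinity. Hence the proportion of their sites within any fixed distance of the boundary tends to zero, and the moments converge.
\end{proof}

\subsection{Periodic Potentials and Bloch Waves}\label{ss.bloch}

Let $V$ be periodic with respect to a subgroup $\Gamma$ of finite index $P$, and let $Y\ni0$ be a set of representatives of $\Z^d/\Gamma$. Choosing a basis, we identify $\Gamma$ with $\Z^d$. A site is then a pair $(x,\sigma)$, where $x\in\Z^d$ is its \emph{cell} and $\sigma\in Y$. On $\ell^2(\Z^d,\C^Y)$ we have
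\[
[H_Vu](x)=\sum_m A_m u(x+m)
\]
with finitely many real matrices $A_m$. Write $u(x)=\int_{\T^d}e^{ik\cdot x}\hat u(k)\,dk$, with $dk$ normalized. Then $H_V$ acts on $\hat u$ as multiplication by the Hermitian matrix $A(k)=\sum_mA_me^{im\cdot k}$, and $A(-k)=\overline{A(k)}$.

\begin{lemma}\label{l.lines}
There is a null set $\cN\subset\T^d$ such that for $k\notin\cN$, $E\in\R$, and $\xi\in\R^d\setminus\{0\}$, the analytic function $t\mapsto\det(A(k+t\xi)-E)$ is not identically zero.
\end{lemma}

\begin{proof}
The closure of $\R\xi$ in $\T^d$ is a subtorus and contains a rational line. It therefore suffices to find a null set for each rational direction. After a rational linear change of variables $k\mapsto\kappa$, the matrix $A(k)$ is unitarily equivalent to
\[
V+\sum_{j=1}^d\big(e^{i\kappa_j}S_j+e^{-i\kappa_j}S_j^{-1}\big),
\]
where the $S_j$ are the coordinate shifts on $\ell^2(\Z^d/\Gamma)$. Along $\kappa+tn$ with $n\in\Z^d\setminus\{0\}$, the determinant is a Laurent polynomial in $e^{it}$. Its coefficient of degree $P\max_j|n_j|$ is
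\[
\det\sum_{j:\,|n_j|\text{ maximal}}(e^{i\kappa_j}S_j)^{\operatorname{sgn}n_j}.
\]
This does not depend on $E$. Diagonalizing the $S_j$ simultaneously shows that it is a product of nonzero trigonometric polynomials in $\kappa$, so it vanishes only on a null set.
\end{proof}

In particular, $\det(A(\cdot)-E)$ never vanishes on a set of positive measure, so periodic operators have no eigenvalues.

\begin{definition}
A $\Gamma$-periodic potential is regular if $\one_0\in\C^Y$ is a cyclic vector of $A(k)$ for some $k$, and hence, by analyticity, for almost every $k$.
\end{definition}

Cyclicity means that the eigenvalues are simple and that no eigenvector vanishes at $0\in Y$.

\begin{lemma}\label{l.reg}
Regular potentials are dense among $\Gamma$-periodic potentials.
\end{lemma}

\begin{proof}
Cyclicity for $A(0)$ is the nonvanishing of a polynomial in $V$, so one example suffices. Take $V=tU$, where $U$ has distinct values and $t\to\infty$. By perturbation theory, the eigenvector of $A(0)$ near $\one_\sigma$ has at $0$ the value
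\[
t^{-l}\sum\prod_{i=1}^l\frac1{U(\sigma)-U(\sigma_i)}+O(t^{-l-1}).
\]
Here the sum is over the shortest paths $\sigma=\sigma_0,\dots,\sigma_l=0$ in the quotient graph, counted with multiplicity. It is a rational function of $U$ and is positive when $U(\sigma)$ is the largest value. For generic $U$ it is therefore nonzero for all $\sigma$.
\end{proof}

Let $V$ be regular. Let $O\subset\T^d$ be the set of $k$ at which $\one_0$ is cyclic and all eigenvalues of $A$ have nonzero gradient. This set is open and symmetric, and it has full measure by Lemma~\ref{l.lines}. The elements of
\[
\cB=\{b=(k,E): k\in O,\ E\in\spec A(k)\}
\]
will be called \emph{states}. A state has a normalized eigenvector $\psi_b$ with $\psi_b(0)\ne0$ and a velocity $v(b)\neq0$, the gradient of its eigenvalue. The velocities are bounded. The analytic manifold $\cB$ covers $O$, and we denote the lift of $dk$ by $db$. Then
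\begin{equation}\label{e.mu}
\int\varphi\,d\mu_{V,(0,\sigma)}=\int_\cB\varphi(E)|\psi_b(\sigma)|^2\,db .
\end{equation}

The energy is a submersion on $\cB$. Hence $db=d\beta_E\,dE$, where $\beta_E$ is a smooth positive measure on the hypersurface $\cB_E$ of states of energy $E$. The measures $\beta_E$ depend vaguely continuously on $E$ and are uniformly bounded on compact sets. They are invariant under $k\mapsto-k$, which reverses $v$. For almost every $E$, the measure $\beta_E$ is finite and gives no mass to the states over $\cN$. We call such energies \emph{typical}.

\section{Proof of the Theorems}

Let $V$ be regular. We use the notation of Subsection~\ref{ss.bloch}, and $|n|$ denotes the maximum norm of $n\in\Z^r$.

\begin{definition}
A grating consists of positive integers $r$ and $N$, vectors $\alpha_1,\dots,\alpha_r\in\R^d$, and a smooth map $\Phi:\T^d\to\R^r$.
\end{definition}

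Write $\alpha x=(\alpha_i\cdot x)_{i\le r}$ and $n\cdot\alpha=\sum_in_i\alpha_i$. For small $g>0$, and for phases $\theta\in\T^r$ and $y\in\T^d$, a grating defines the real potential
\begin{equation}\label{e.W}
\begin{gathered}
W_{\theta,y}(x,\sigma)=g\,\one_0(\sigma)\sum_{|n|\le2N}e^{in\cdot\Theta(x)},\\
\Theta(x)=\theta+\alpha x+h^{-1}\Phi(y+hx),\qquad h=g^{20d}.
\end{gathered}
\end{equation}
At a point $z=(k,y)$ of the phase space $\T^d\times\T^d$, it couples the momenta
\[
k_n(z)=k+n\cdot\alpha+\nabla(n\cdot\Phi)(y),\qquad n\in\Z^r.
\]
We will keep track of those with $|n|\le KN$, where $K\ge3$ is an odd integer.

\begin{definition}\label{d.trap}
A state $(k_*,E_*)$ is trapped at $y_*\in\T^d$ if there are a compact neighborhood $\cD$ of $z_*=(k_*,y_*)$ of diameter less than $1$, a set $\cC\subset\{|n|\le N\}$ containing $0$ with $k_n(\cD)\subset O$ for $n\in\cC$, and continuous eigenvalues $E_n(z)$ of $A(k_n(z))$, $n\in\cC$, $z\in\cD$, such that:
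\begin{itemize}
\item[(T1)] $E_0(z_*)=E_*>E_n(z_*)$ for $n\in\cC\setminus\{0\}$;
\item[(T2)] $\lambda:=\max_{n\in\cC}E_n>E_*$ on $\partial\cD$;
\item[(T3)] apart from the $E_n(z)$, $n\in\cC$, no eigenvalue of the matrices $A(k_n(z))$, $|n|\le KN$, equals $E_*$ at any $z\in\cD$.
\end{itemize}
The set of states trapped at $y$ is denoted by $\Trap(y)$.
\end{definition}

By compactness of $\cD$, the set $\Trap(y)$ is open. The theorems rest on two lemmas. The first says that traps are abundant, and the second that they confine.

\begin{lemma}\label{l.many}
There is $c=c(d,K)\in(0,1)$ with the following property. Given a regular $V$, finitely many measurable functions $w:\cB\to[0,1]$, and $\e>0$, there is a grating such that for each of these $w$ and every $y\in\T^d$,
\[
\int_{\Trap(y)}w\,db\ge c\int_\cB w\,db-\e .
\]
\end{lemma}

\begin{lemma}\label{l.conf}
Fix a grating and suppose that $(k_*,E_*)$ is trapped at $y_*$. There are neighborhoods $\mathcal U$ of $k_*$ and $\mathcal Y$ of $y_*$ with the following property. Let $\hat\Psi\in C_c^\infty(\mathcal U,\C^Y)$ take values in the eigenspaces of the branch through $(k_*,E_*)$. For small $g$, all $\theta$, and all $y\in\mathcal Y$, there is a $C^1$ function $u:\R\to\ell^2(\Z^d,\C^Y)$, supported in the cells $|x|\le1/h$, with
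\[
\|u(0)-\Psi\|\le Cg,\qquad \sup_t\|iu'(t)-H_{V+W_{\theta,y}}u(t)\|\le Cg^{(K-1)/2-4d}.
\]
The constant $C$ and the threshold for $g$ do not depend on $\theta$ or $y$.
\end{lemma}

To prove Lemma~\ref{l.many}, we will take $\alpha$ uniformly distributed in $(\T^d)^r$. The next lemma says that after averaging over the state, the points $k+n\cdot\alpha$ behave as if they were independent.

\begin{lemma}\label{l.poisson}
Let $q\ge1$, $r>4^q$, and $C>0$, and let $\cK\subset O$ be compact. Put $\delta=N^{-r}$ and
\[
Z_N(E)=\{k\in\cK:\dist(E,\spec A(k))\le C\delta\}.
\]
For each $N$, let sets $X_i(b,n)\subset Z_N(E)$ be given for $1\le i\le q$ and $0<|n|\le KN$, depending measurably on $b=(k,E)\in\cB$. For measurable $w:\cB\to[0,1]$, put
\begin{align*}
T_N(\alpha)&=\int_\cB w(b)\sum_{n_1,\dots,n_q\text{ distinct}}\ \prod_{i=1}^q\one_{X_i(b,n_i)}(k+n_i\cdot\alpha)\,db,\\
\overline T_N&=\int_\cB w(b)\prod_{i=1}^q\sum_n|X_i(b,n)|\,db .
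\end{align*}
Then $T_N-\overline T_N\to0$ in $L^2((\T^d)^r)$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We have $|Z_N(E)|=O(\delta)$ uniformly in $E$, so $\overline T_N$ is bounded. We show that $\int T_N^2\,d\alpha=\overline T_N^{\,2}+o(1)$. The same argument with one group of indices instead of two gives $\int T_N\,d\alpha=\overline T_N+o(1)$, and the lemma follows.

Expand both squares as sums over $(n_1,\dots,n_{2q})$ and integrals over two states $b=(k,E)$ and $b'=(k',E')$. The first $q$ indices belong to $b$ and the others to $b'$. If the $n_i$ are linearly independent, then the points $n_i\cdot\alpha$ are independent and uniformly distributed, so the corresponding terms agree. We must show that the dependent tuples contribute $o(1)$.

Regard a tuple as an $r\times2q$ matrix. Let $U\subset\R^{2q}$ be its row space, let $t<2q$ be its rank, and let $H(U)$ be the covolume of $U\cap\Z^{2q}$ in $U$. Since $U$ is spanned by lattice vectors of length $O(N)$, the Voronoi cell of this lattice has diameter $O(N)$. Thus there are $O(N^t/H(U))$ choices for each row, and
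\begin{equation}\label{e.count}
\#\{\text{tuples with row space }U\}=O\big(\delta^{-t}H(U)^{-r}\big).
\end{equation}
The space $U$ is determined by its Pl\"ucker vector, an integer vector of length $H(U)$ with at most $4^q$ coordinates. Hence $\sum_UH(U)^{-r}<\infty$. In $\overline T_N^{\,2}$ each tuple contributes $O(\delta^{2q})$, so the dependent ones contribute $O(\delta)$ in total.

In $\int T_N^2\,d\alpha$ each tuple contributes $O(\delta^t)$, uniformly in $U$, because $t$ of its points are independent. By \eqref{e.count} and dominated convergence, it suffices to improve this to $o(\delta^t)$ for each fixed $U$.

Choose a set $I$ of $t$ indices with independent columns, and $i_0\notin I$. By symmetry we may assume that $i_0\le q$. Then $n_{i_0}=\sum_{i\in I}c_in_i$ with rational $c_i$ depending only on $U$. Write $k^i=k+n_i\cdot\alpha$ and $E^i=E$ for $i\le q$, and use $k'$ and $E'$ instead for $i>q$. The points $k,k'$, and $k^i$ $(i\in I)$ determine $k^{i_0}$ up to finitely many choices, each locally of the form
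\begin{equation}\label{e.rel}
k^{i_0}=\Big(1-\sum_{i\in I,\,i\le q}c_i\Big)k-\Big(\sum_{i\in I,\,i>q}c_i\Big)k'+\sum_{i\in I}c_ik^i+\mathrm{const}.
\end{equation}
At least two of the coefficients in \eqref{e.rel} are nonzero. Indeed, those belonging to the first group add up to $1$. If only one coefficient were nonzero, we would have $n_{i_0}=0$ or $n_{i_0}=n_i$ for some other $i\le q$, and both are excluded.

Fix $b,b'$, and consider $\delta^{-t}$ times the probability that $k^i\in Z_N(E^i)$ for all $i\in I\cup\{i_0\}$. By vague continuity of $\beta_E$ and compactness of $\cK$, its upper limit is at most $(2C)^t$ times the $\bigotimes_{i\in I}\beta_{E^i}$-measure of the set where some choice of $k^{i_0}$ is the momentum of a state of energy $E$. It remains to show that for typical $E,E'$ this condition defines a null subset of
\[
\cB_E\times\cB_{E'}\times\prod_{i\in I}\cB_{E^i}.
\]
If not, then by analyticity it holds on an open subset, for one branch of \eqref{e.rel} and one branch of the eigenvalue. Differentiating along a factor with nonzero coefficient shows that the velocity in this factor is parallel to the velocity at $k^{i_0}$. So the velocities in two different factors are parallel on an open set. Holding one of these factors fixed, we find an open piece of $\cB_E$ or $\cB_{E'}$ with constant normal direction. This piece is flat, and since $d\ge2$, it contains a line segment through each of its points. By Lemma~\ref{l.lines} it lies over $\cN$, which is impossible for a typical energy.
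\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.many}]
We use the following constants, which depend only on $d$ and $K$:
\begin{gather*}
p=(1+8d)^d+2d,\qquad r=4^{p+1}+1,\qquad \kappa=\frac1{128d^3},\\
\rho=\frac1{40Kd^3(3K)^r},\qquad a=\frac\rho{32d},\qquad c_1=\Big(\frac\kappa4\Big)^r\frac a8,\qquad c=\frac{c_1^p}{2\,p!}.
\end{gather*}
Put $\delta=N^{-r}$. We will choose, in this order, a set of energies $\cE$, a number $R$, a finite set $\mathcal Y_0\subset\T^d$, a compact set $\cK\subset O$, and finally $N$ and $\alpha$.

\smallskip
\noindent\textit{Construction 1: a norm for each energy.}
For typical $E$ with $\cB_E\neq\emptyset$, let
\[
\|\xi\|_E=\int|v\cdot\xi|\,d\beta_E,\qquad\xi\in\R^d.
\]
This is a norm: otherwise some $\xi\ne0$ would be everywhere tangent to $\cB_E$, and $\cB_E$ would lie over $\cN$. Measuring everything in this norm is what will make $c$ independent of $V$. Denote the dual norm by $|\cdot|_*$.

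An Auerbach basis $\xi_1,\dots,\xi_d$ consists of unit vectors whose coordinate functionals have norm one. It satisfies $|v|_*\le\sum_i|v\cdot\xi_i|$, and therefore
\begin{equation}\label{e.up}
\int|v|_*\,d\beta_E\le d .
\end{equation}
If $\|u\|_E=1$, the symmetry $v\mapsto-v$ gives $\int(v\cdot u)_+\,d\beta_E=1/2$. By symmetry and \eqref{e.up}, the region $0<v\cdot u\le|v|_*/(2d)$ contributes at most $1/4$ to this integral. Hence
\begin{equation}\label{e.low}
\int_{\{v\cdot u>|v|_*/(2d)\}}|v|_*\,d\beta_E\ge\frac14 .
\end{equation}

Let $\mathbf e_j$ be the standard basis of $\R^d$ and let $u_j=\mathbf e_j/\|\mathbf e_j\|_E$. Choose, measurably in $E$, a $1/(4d)$-net of the unit sphere of $\|\cdot\|_E$ with $(1+8d)^d$ elements, allowing repetitions. A \emph{type} is one of the $p$ pairs
\[
(u,B^0)=(u,0)\ \text{ with $u$ in the net},\qquad\text{or}\qquad (u,B^0)=(\pm u_j,\mathbf e_j).
\]

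Let $\cE$ be the set of those energies as above for which $\beta_E(\cB_E)\le C_0$ and $C_0^{-1}|\xi|\le\|\xi\|_E\le C_0|\xi|$. Take $C_0$ so large that the states with energy outside $\cE$ have measure less than $\e/6$.

\smallskip
\noindent\textit{Construction 2: the map $\Phi$ and the traps.}
Let
\[
\Phi(y)=\frac{\delta R}{N}(\sin y_1,\dots,\sin y_d,\cos y_1,\dots,\cos y_d,0,\dots,0).
\]
Fix a state $b=(k,E)$ with $E\in\cE$ and a point $y^0\in\T^d$, and put $z^0=(k,y^0)$. The Hessian of $n\cdot\Phi$ at $y^0$ is diagonal, with entries $\delta RB_j(n)$, where
\[
B_j(n)=-\frac{n_j}N\sin y^0_j-\frac{n_{d+j}}N\cos y^0_j .
\]
Note that $|B_j(n)|\le2K$ for $|n|\le KN$. Let $\cD$ be the set of points
\begin{equation}\label{e.box}
z=\Big(k+\delta\xi,\ y^0+R^{-1}\sum_jt_ju_j\Big),\qquad \|\xi\|_E\le\rho,\quad|t_j|\le4d\rho .
\end{equation}
It has diameter less than $1$ for large $R$ and $N$. On $\cD$, for $|n|\le KN$,
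\begin{equation}\label{e.move}
k_n(z)-k_n(z^0)=\delta\Big(\xi+\sum_jB_j(n)t_ju_j+O(1/R)\Big).
\end{equation}
Fix $R$ so that the term $O(1/R)$ has $\|\cdot\|_E$-norm at most $a/4$ for all $E\in\cE$. Then fix a finite set $\mathcal Y_0\subset\T^d$ so dense that for every $y\in\T^d$ there is $y^0\in\mathcal Y_0$ with
\begin{equation}\label{e.net}
y=y^0+R^{-1}\sum_jt_ju_j,\qquad|t_j|\le\frac a{8Kd},\qquad\text{for every }E\in\cE.
\end{equation}

Let $\cK\subset O$ be compact and suppose that $k_n(z^0)\in\cK$. Consider any eigenvalue $E+\delta e$ of $A(k_n(z^0))$, with velocity $v$. For large $N$ it extends to a branch $E_n(z)$ on $\cD$. Over $\cK$, velocities are bounded away from zero and second derivatives of eigenvalues are bounded. So for large $N$, \eqref{e.move} gives
\begin{equation}\label{e.lin}
\Big|\frac{E_n(z)-E}\delta-e-v\cdot\Big(\xi+\sum_jB_j(n)t_ju_j\Big)\Big|\le\frac a2|v|_* .
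\end{equation}
For $0<|n|\le KN$ we use the following terms, all relative to $b$ and $y^0$.
\begin{itemize}
\item The index $n$ is \emph{close} if $k_n(z^0)\in\cK$ and some eigenvalue there satisfies $|e|\le10Kd^2\rho|v|_*$.
\item It has \emph{type} $(u,B^0)$ if $|n|\le N$, $\max_j|B_j(n)-B^0_j|\le\kappa$, $k_n(z^0)\in\cK$, and some eigenvalue there satisfies
\[
-2a|v|_*<e<-a|v|_*,\qquad v\cdot u>|v|_*/(2d).
\]
Such an index is close.
\item The state $b$ is \emph{spoiled} if for some $n$ we have $k_n(z^0)\notin\cK$ and $\dist(E,\spec A(k_n(z^0)))\le C_1\delta$.
\end{itemize}
Here $C_1$ is chosen so that $\|A(k_n(z))-A(k_n(z^0))\|\le C_1\delta$ on $\cD$. It does not depend on $\cK$ or $N$.

\begin{claim}\label{c.trap}
Let $N$ be large. Suppose that $k\in\cK$, that $b$ is not spoiled, and that the close indices are exactly $p$ distinct indices $n_1,\dots,n_p$, with $n_l$ of the $l$-th type. Then $b$ is trapped at every $y$ satisfying \eqref{e.net}.
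\end{claim}

\begin{proof}
Take $\cC=\{0,n_1,\dots,n_p\}$, with the branch through $b$ and the branches that define the types. At $z=(k,y)$, \eqref{e.net} and \eqref{e.lin} give
\[
\frac{E_{n_l}(z)-E}\delta<\Big(-a+\frac a4+\frac a2\Big)|v|_*<0,
\]
which is (T1).

For (T2), note that replacing $B(n_l)$ by $B^0$ in \eqref{e.lin} costs at most $4d^2\kappa\rho|v|_*=a|v|_*$. If $\|\xi\|_E=\rho$, choose $u$ in the net within $1/(4d)$ of $\xi/\rho$. The index of type $(u,0)$ has $v\cdot\xi>8a|v|_*$, so
\[
\frac{E_n(z)-E}\delta>\Big(8a-2a-a-\frac a2\Big)|v|_*>0 .
\]
If $t_j=\pm4d\rho$, the index of type $(\pm u_j,\mathbf e_j)$ has $t_jv\cdot u_j>2\rho|v|_*$, so
\[
\frac{E_n(z)-E}\delta>\Big(2\rho-\rho-2a-a-\frac a2\Big)|v|_*>0 .
\]

Finally we check (T3). Indices with $k_n(z^0)\notin\cK$ are harmless since $b$ is not spoiled. If $k_n(z^0)\in\cK$, then by \eqref{e.lin} a branch can reach $E$ on $\cD$ only if
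\[
|e|\le(\rho+8Kd^2\rho+a/2)|v|_*\le10Kd^2\rho|v|_*,
\]
which forces $n\in\cC$. For $n\in\cC$, the remaining branches stay away from $E$, because the eigenvalues of $A$ are uniformly separated near $\cK$.
\end{proof}

\noindent\textit{Construction 3: the frequencies.}
Let $G$ be the set of states $(k,E)$ such that $k\in\cK$, $E\in\cE$, and the states not lying over the interior of $\cK$ contribute at most $1/8$ to $\int|v|_*\,d\beta_E$. If $\cK$ is large enough, then $|\cB\setminus G|<\e/3$.

For $n\neq0$ and random $\alpha$, the point $k_n(z^0)$ is uniformly distributed. For each $y^0$, the expected measure of the set of spoiled states with energy in $\cE$ is therefore at most
\[
(3K)^r\delta^{-1}\cdot|\T^d\setminus\cK|\cdot2PC_0C_1\delta,
\]
which does not depend on $N$. Fix $\cK$ so large that, in addition, with probability at least $1/2$ this set has measure less than $\e/3$ for all $y^0\in\mathcal Y_0$.

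Fix $y^0\in\mathcal Y_0$. For $b\in G$, let $I_l(b)$ be the expected number of indices of the $l$-th type, and let $I_*(b)$ be the expected number of close indices. These are bounded uniformly in $b$ and $N$. The condition $\max_j|B_j(n)-B_j^0|\le\kappa$ holds when $n/N$ is within $\kappa/2$ of the point of $[-1,1]^r$ whose $j$-th and $(d+j)$-th coordinates are $-B_j^0\sin y_j^0$ and $-B_j^0\cos y_j^0$ and whose other coordinates vanish. For large $N$, it thus holds for at least $(\kappa/4)^r\delta^{-1}$ indices with $0<|n|\le N$.

Now integrate over $e$, using $db=d\beta_E\,dE$ and the vague continuity of $\beta_E$. From \eqref{e.low} and the definition of $G$, and from \eqref{e.up}, respectively, we obtain
\begin{equation}\label{e.int}
\liminf_{N\to\infty}I_l(b)\ge c_1,\qquad
\limsup_{N\to\infty}I_*(b)\le(3K)^r\cdot20Kd^2\rho\cdot d=\frac12 .
\end{equation}

Let $Q(b)$ be the number of tuples of distinct indices $(n_1,\dots,n_p)$ with $n_l$ of the $l$-th type. Let $Q'(b)$ be the number of ways to choose such a tuple together with one further close index. Then $Q-Q'$ is at most the number of tuples that exhaust the close indices. There are at most $p!$ such tuples. So by Claim~\ref{c.trap}, for $b\in G$ and $y$ as in \eqref{e.net},
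\begin{equation}\label{e.bonf}
\one_{\Trap(y)}(b)\ge\frac{Q(b)-Q'(b)}{p!}-\one_{\{b\text{ spoiled}\}} .
\end{equation}

Since $k_n(z^0)$ differs from $k+n\cdot\alpha$ by a nonrandom vector of size $O(\delta)$, Lemma~\ref{l.poisson} applies with $q=p$ and $q=p+1$ and a slightly larger compact set. It gives
\[
\int_Gw\,(Q-Q')\,db-\int_Gw\,I_1\cdots I_p\,(1-I_*)\,db\to0
\]
in probability. By \eqref{e.int} and Fatou's lemma, the lower limit of the second integral is at least $p!\,c\int_Gw\,db$. There are only finitely many $w$ and $y^0$. For large $N$ we can therefore choose $\alpha$ such that for all of them,
\[
\frac1{p!}\int_Gw\,(Q-Q')\,db\ge c\int_Gw\,db-\frac\e3
\]
and the spoiled states in $G$ have measure less than $\e/3$. Together with \eqref{e.bonf} and $|\cB\setminus G|<\e/3$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.conf}]
All constants in this proof may depend on the grating, the trap, and $\Psi$, but not on $g$, $\theta$, or $y$. On $\bigoplus_{|n|\le KN}\C^Y$ consider the matrix
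\[
M_g(z)=\bigoplus_nA(k_n(z))+gJ,
\]
where the block $J_{nn'}$ is the projection onto $\one_0$ if $|n-n'|\le2N$ and is zero otherwise. By (T2) and (T3), there is $\tau>0$ such that
\[
\cT=\{z\in\cD:|\lambda(z)-E_*|\le3\tau\}
\]
lies in the interior of $\cD$ and the eigenvalues covered by (T3) stay at distance at least $4\tau$ from $E_*$.

\begin{claim}\label{c.gap}
There is $c_0>0$ such that for small $g$ and all $z\in\cT$, the matrix $M_g(z)$ has a simple eigenvalue $\lambda_g(z)=\lambda(z)+O(g)$, continuous in $z$, at distance at least $2c_0g$ from the rest of its spectrum.
\end{claim}

\begin{proof}
For $n\in\cC$, let $\psi_n$ be a normalized eigenvector for $E_n(z)$, placed in the $n$-th block. The compression of $M_g(z)$ to the span of these vectors is
\[
\operatorname{diag}(E_n(z))+g\,\mathbf q\mathbf q^*,\qquad\mathbf q_n=\overline{\psi_n(0)}.
\]
Since $k_n(\cD)\subset O$, we have $|\mathbf q_n|^2\ge4c_0$ for some $c_0>0$. The largest eigenvalue of the compression thus lies in $[\lambda+4c_0g,\lambda+g\#\cC]$. By rank-one interlacing, the others are at most $\lambda$.

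For $|E-\lambda|\le\tau/2$, the compression of $M_g-E$ to the orthogonal complement has a uniformly bounded inverse, and its signature does not depend on $E$. The Schur complement equals $\operatorname{diag}(E_n)+g\mathbf q\mathbf q^*-E+O(g^2)$. It is invertible with exactly one positive eigenvalue for $E\in[\lambda+c_0g,\lambda+3c_0g]$, and it is negative definite for $E\in[\lambda+2g\#\cC,\lambda+\tau/2]$. So $M_g$ has no eigenvalue in these two intervals and exactly one between them.
\end{proof}

Let $\Pi_g(z)$ be the corresponding eigenprojection. The Riesz formula and the identity $\nabla\lambda_g=\operatorname{tr}(\Pi_g\nabla M_g)$ give, in the interior of $\cT$,
\begin{equation}\label{e.der}
\partial^\gamma\Pi_g=O(g^{-|\gamma|}),\qquad\partial^\gamma\lambda_g=O(g^{1-|\gamma|})\qquad(|\gamma|\ge1).
\end{equation}
By (T1) and (T3), $E_*$ is a simple eigenvalue of $M_0(z_*)$. We can therefore choose balls $\mathcal U$ and $\mathcal Y$ such that $\mathcal U\times\mathcal Y\subset\cT$ and, on this set, $|\lambda-E_*|<\tau$ and $\Pi_g$ is within $O(g)$ of the projection onto $\psi_0$.

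\smallskip
\noindent\textit{Step 1: quantization.}
Fix $y\in\mathcal Y$. For a smooth matrix-valued symbol $a(k,y')=\sum_ma_m(y')e^{im\cdot k}$ on $\T^d\times\T^d$, put
\[
[\Op(a)U](x)=\sum_ma_m(y+hx)U(x+m).
\]
Summing Fourier coefficients gives
\begin{equation}\label{e.op}
\begin{gathered}
\|\Op(a)\|\le C\|a\|_{C^{d+1}},\\
\|(\Op(a)-\Op(a(\cdot,y)))U\|\le Ch\|a\|_{C^{d+3}}\|(1+|x|)U\| .
\end{gathered}
\end{equation}
The product $\Op(a)\Op(a')$ has the symbol $\sum_ma_m(y')e^{im\cdot k}a'(k,y'+hm)$. Taylor's formula shows that for every $l$,
\begin{equation}\label{e.comp}
\begin{split}
\Op(a)\Op(a')={}&\sum_{|\gamma|<l}\frac{(-ih)^{|\gamma|}}{\gamma!}\Op(\partial_k^\gamma a\,\partial_{y'}^\gamma a')\\
&+O\big(h^l\|a\|_{C^{l+d+1}}\|a'\|_{C^{l+d+1}}\big).
\end{split}
\end{equation}
Let $\cS$ be the class of families of symbols with $\partial^\gamma a=O(g^{-|\gamma|})$ for all $\gamma$, uniformly in any further parameters. For $a,a'\in\cS$, the remainder in \eqref{e.comp} is smaller than any prescribed power of $g$ once $l$ is large.

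On sequences $U=(U_n)_{|n|\le KN}$ with $U_n\in\ell^2(\Z^d,\C^Y)$, define
\[
(\cM U)_n=e^{-in\cdot\Theta}H_Ve^{in\cdot\Theta}U_n+g\sum_{n'}J_{nn'}U_{n'},\qquad
\mathcal JU=\sum_ne^{in\cdot\Theta}U_n .
\]
The operator $\cM$ is self-adjoint. Expanding $\Theta(x+m)-\Theta(x)$ shows that $\cM=\Op(M_g+hR_h)$, where $R_h$ is block diagonal and has uniformly bounded derivatives of every order. The only terms of $H_{V+W_{\theta,y}}\mathcal JU$ missing from $\mathcal J\cM U$ are those with frequencies $|n|>KN$. Hence
\begin{equation}\label{e.lift}
\|H_{V+W_{\theta,y}}\mathcal JU-\mathcal J\cM U\|\le Cg\sum_{|n|>(K-2)N}\|U_n\| .
\end{equation}

\smallskip
\noindent\textit{Step 2: the initial state.}
Place $\Psi$ in the block $n=0$, so that $\mathcal J\Psi=\Psi$. Using a smooth partition of unity at scale $g^3$, write
\[
\Pi_g(k,y)\hat\Psi(k)=\sum_j\hat\Psi_j(k)
\]
with $O(g^{-3d})$ terms whose supports have diameter $O(g^3)$. Then $\sum_j\Psi_j=\Psi+O(g)$, $\|\Psi_j\|=O(1)$, and $\|(1+|x|)\Psi_j\|=O(g^{-3})$.

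Let $\epsilon_j$ be a value of $\lambda_g(\cdot,y)$ on the support of $\hat\Psi_j$, and let $P_j$ be the spectral projection of $\cM$ onto $[\epsilon_j-g^2,\epsilon_j+g^2]$. Choose $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ on $[-1/2,1/2]$, and put
\[
\chi_j(z)=\zeta\Big(\frac{\lambda_g(z)-\epsilon_j}{c_0g}\Big)\quad\text{on }\cT,\qquad\chi_j=0\quad\text{elsewhere}.
\]
On the support of $\chi_j$ we have $|\lambda-E_*|\le2\tau$. So $\chi_j$ is smooth, and $\chi_j\in\cS$ by \eqref{e.der}.

Let $l=4d+2$. Since $M_g(k,y)\hat\Psi_j(k)=\lambda_g(k,y)\hat\Psi_j(k)$, a telescoping sum and \eqref{e.op} give
\[
\|(\cM-\epsilon_j)^l\Psi_j\|=O(g^{3l}+hg^{-3})=O(g^{3l}).
\]
Therefore $\|(1-P_j)\Psi_j\|=O(g^{4d+2})$. Moreover, $\chi_j(\cdot,y)=1$ on the support of $\hat\Psi_j$, so \eqref{e.op} gives $\|\Op(\chi_j)\Psi_j-\Psi_j\|=O(hg^{-d-6})$. As $\|\Op(\chi_j)\|=O(g^{-d-1})$, it follows that $\Op(\chi_j)P_j\Psi_j=\Psi_j+O(g^{3d+1})$. Thus
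\begin{equation}\label{e.U}
U(t)=\sum_j\Op(\chi_j)P_je^{-it\cM}\Psi_j\qquad\text{satisfies}\qquad U(0)=\Psi+O(g).
\end{equation}

\smallskip
\noindent\textit{Step 3: leakage.}
Let $\pi_n$ denote the restriction to the $n$-th block.

\begin{claim}\label{c.leak}
For every integer $l\ge0$,
\begin{itemize}
\item[(i)] $\|[\cM,\Op(\chi_j)]P_j\|=O(g^{l-d-1})$;
\item[(ii)] $\|\pi_n\Op(\chi_j)P_j\|=O(g^{l-d-1})$ if $|n|>(2l-1)N$.
\end{itemize}
\end{claim}

\begin{proof}
We write $\equiv$ for equality up to an operator of norm $O(g^{l'})$, where $l'$ can be fixed as large as needed.

Let $\cT_j=\{z\in\cT:c_0g/2\le|\lambda_g(z)-\epsilon_j|\le c_0g\}$. By Claim~\ref{c.gap}, $\|(M_g-\epsilon_j)^{-1}\|\le2/(c_0g)$ on $\cT_j$. If $a\in\cS$ is supported in $\cT_j$, then $a_1=ga(M_g-\epsilon_j)^{-1}$ belongs to $\cS$, and \eqref{e.comp} gives
\[
\Op(a)\equiv g^{-1}\Op(a_1)(\cM-\epsilon_j)+g\Op(a_2)
\]
with $a_2\in\cS$ supported in $\cT_j$. Multiply on the right by $P_j$, which commutes with $\cM$ and satisfies $\|(\cM-\epsilon_j)P_j\|\le g^2$. Starting from \eqref{e.op}, induction on $l$ yields $\|\Op(a)P_j\|=O(g^{l-d-1})$ for all such $a$. Since $\chi_j$ is scalar, every term in the expansion \eqref{e.comp} of $[\cM,\Op(\chi_j)]$ contains a derivative of $\chi_j$ and is supported in $\cT_j$. This proves (i).

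Now let $|n|>N$, so that $n\notin\cC$ and $(A(k_n)-\epsilon_j)^{-1}$ is uniformly bounded on $\cD$. If $a\in\cS$ is a $P\times P$ symbol supported in $\cT$, then so is $a_1=a(A(k_n)-\epsilon_j)^{-1}$, and
\[
\Op(a)\pi_n\equiv\Op(a_1)\pi_n(\cM-\epsilon_j)-g\sum_{|n'-n|\le2N}\Op(a_1J_{nn'})\pi_{n'}+g\Op(a_2)\pi_n
\]
with $a_2$ of the same kind. Multiply on the right by $P_j$. Induction on $l$ gives $\|\Op(a)\pi_nP_j\|=O(g^{l-d-1})$ for all such $a$ and all $|n|>(2l-1)N$. Taking $a=\chi_j$ proves (ii).
\end{proof}

Apply Claim~\ref{c.leak}(i) with $l$ large and Claim~\ref{c.leak}(ii) with $l=(K-1)/2$, and sum over $j$. By \eqref{e.lift} and \eqref{e.U}, the function $\mathcal JU(t)$ satisfies both estimates of the lemma. It vanishes unless $y+hx$ lies in the projection of $\cD$, which requires $\dist(hx,2\pi\Z^d)<1$. On functions with this support, multiplication by the indicator function of $\{|x|\le2/h\}$ commutes with $H_{V+W_{\theta,y}}$ for small $h$. It changes $\Psi$ by $O(g)$, since $\hat\Psi$ is smooth. So $u(t)=\one_{\{|x|\le2/h\}}\mathcal JU(t)$ has the required properties.
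\end{proof}

Lemmas~\ref{l.many} and~\ref{l.conf} combine to give the inductive step.

\begin{prop}\label{p.step}
For every $L\ge1$ there is $c=c(d,L)\in(0,1)$ with the following property. Given a regular $V$, finitely many continuous functions $\varphi:\R\to[0,1]$, and $\e>0$, there is a grating such that the following holds for all small $g$, uniformly in $\theta$ and $y$.

Let $\Lambda$ be a set of at most $h^{-3d}$ sites containing all cells $|x|\le2/h$. Let $V'$ be a potential with $\|V'-V\|_\infty\le g^{1/2}$ and $V'=V+W_{\theta,y}$ on $\Lambda$. Let $F$ be the open $h^L$-neighborhood of the spectrum of the restriction $H_\Lambda$ of $H_{V'}$ to $\Lambda$. Then for each of the functions $\varphi$ and every $\sigma\in Y$,
\[
\int_{\R\setminus F}\varphi\,d\mu_{V',(0,\sigma)}\le(1-c)\int\varphi\,d\mu_{V,(0,\sigma)}+\e .
\]
\end{prop}

\begin{proof}
Choose $K$ with $(K-1)/2-4d\ge20d(L+3d+1)$. Apply Lemma~\ref{l.many} to the weights $w(b)=\varphi(E)|\psi_b(\sigma)|^2$, with $\e/3$ in place of $\e$.

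Fix $\varphi$, $\sigma$, and $y_*\in\T^d$, and let $\Xi=\varphi^{1/2}(H_V)\one_{(0,\sigma)}$. By \eqref{e.mu}, the orthogonal projection of $\Xi$ onto the states in $\Trap(y_*)$ has squared norm at least $c\|\Xi\|^2-\e/3$. This set is open. By approximation and a partition of unity, there is thus a finite sum $\Psi$ of vectors as in Lemma~\ref{l.conf} with
\[
\|\Xi-\Psi\|^2\le(1-c)\|\Xi\|^2+2\e/3 .
\]
For $y$ near $y_*$, let $u(t)$ be the sum of the corresponding approximate solutions. Because of its support, $u$ solves the Schr\"odinger equations of both $H_{V'}$ and $H_\Lambda$ up to $O(h^{L+3d+1})$. Duhamel's formula gives
\begin{equation}\label{e.duh}
\|(e^{-itH_{V'}}-e^{-itH_\Lambda})u(0)\|\le C|t|h^{L+3d+1}.
\end{equation}

Fix $\varrho\in C_c^\infty(-1/2,1/2)$ with integral $1$. Let $G$ be the convolution of $h^{-L}\varrho(\cdot/h^L)$ with the indicator function of the $h^L/2$-neighborhood of $\spec H_\Lambda$. Then $G=1$ on $\spec H_\Lambda$ and $G=0$ outside $F$. Since that neighborhood has at most $h^{-3d}$ components, $|t\hat G(t)|\le Ch^{-3d}|\hat\varrho(h^Lt)|$. Integrating \eqref{e.duh} against $\hat G$ yields $\|G(H_{V'})u(0)-u(0)\|=O(h)$. Therefore $\|\one_{\R\setminus F}(H_{V'})\Psi\|=O(g)$.

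Since $\|\varphi^{1/2}(H_{V'})-\varphi^{1/2}(H_V)\|\to0$ as $g\to0$, we conclude that
\[
\|\one_{\R\setminus F}(H_{V'})\varphi^{1/2}(H_{V'})\one_{(0,\sigma)}\|\le\|\Xi-\Psi\|+o(1).
\]
This is the assertion for $y$ near $y_*$. Compactness of $\T^d$ completes the proof.
\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Fix $0<s\le1$, put $L=(3d+1)/s$, and let $c=c(d,L)$. The sets $F$ in Proposition~\ref{p.step} are then $(s,3h)$-thin. Define
\[
S^{(1)}_{s,\eta}(f)=\sup_{\omega\in\Omega}D_{s,\eta}(\mu_{V_{f,\omega},0}),\qquad
S^{(2)}_{s,\eta}(f)=D_{s,\eta}(\nu_f).
\]
Since $\Omega$ is compact, both functions are upper semicontinuous on $C(\Omega,\R)$.

\begin{claim}\label{c.improve}
Let $i\in\{1,2\}$, $f\in C(\Omega,\R)$, and $\eta,\eta',\e>0$. There are functions $f'$ arbitrarily close to $f$ with
\[
S^{(i)}_{s,\eta+\eta'}(f')\le(1-c)S^{(i)}_{s,\eta}(f)+5\e .
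\]
\end{claim}

\begin{proof}
By semicontinuity and Lemma~\ref{l.reg}, we may assume, at the cost of $\e$, that $f$ is a regular $\Gamma$-periodic potential $V$ with $\Gamma=\Gamma_{j_0}$. Write $S=S^{(i)}_{s,\eta}(f)$. We work in the cell coordinates of $\Gamma$.

\smallskip
\noindent\textit{Case $i=1$.}
For each $\sigma\in Y$, choose an $(s,\eta)$-thin set $F_\sigma$ and a continuous $\varphi_\sigma:\R\to[0,1]$ with $\varphi_\sigma=1$ outside $F_\sigma$ and $\int\varphi_\sigma\,d\mu_{V,(0,\sigma)}<S+\e$. Apply Proposition~\ref{p.step} with $V'=V+W_{\theta,y}$, where $\Lambda$ consists of the cells $|x|\le2/h$ and $g$ is small and fixed. Using the sets $F_\sigma\cup F$, we get
\begin{equation}\label{e.all}
D_{s,\eta+\eta'}(\mu_{V+W_{\theta,y},(0,\sigma)})\le(1-c)S+2\e\qquad\text{for all }\theta,y,\sigma .
\end{equation}

It remains to make the perturbation periodic. By Lemma~\ref{l.per}(i), there are matrices $\alpha^{(j)}\to\alpha$ and $h^{(j)}\to h\,\mathrm{Id}$ whose rows belong to the dual lattice of $\Gamma_j$. Define $W^{(j)}$ by \eqref{e.W}, but with
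\[
\Theta(x)=\alpha^{(j)}x+h^{-1}\Phi(h^{(j)}x).
\]
This potential is $\Gamma_j$-periodic and has norm $O(g)$. Consider any sequence of cells $x_j$. Along a subsequence, $(\alpha^{(j)}x_j,h^{(j)}x_j)$ converges in $\T^r\times\T^d$ to some $(\theta,y)$. The translates of $W^{(j)}$ by $x_j$ then converge pointwise to $W_{\theta,y}$. By \eqref{e.all} and semicontinuity, for large $j$ the spectral measures of $V+W^{(j)}$ at all sites satisfy $D_{s,\eta+\eta'}\le(1-c)S+3\e$. Take $f'=V+W^{(j)}$.

\smallskip
\noindent\textit{Case $i=2$.}
Choose an $(s,\eta)$-thin set $F_0$ and a continuous $\varphi:\R\to[0,1]$ with $\varphi=1$ outside $F_0$ and $\int\varphi\,d\nu_V<S+\e$. Take the grating from Proposition~\ref{p.step}. Let $\Lambda$ be a cube of cells of side $\lceil h^{-2}\rceil$, and let $W$ be the periodic extension of $W_{0,0}|_\Lambda$.

The translate of $W_{0,0}$ by $x_0$ is $W_{\alpha x_0,hx_0}$. So the proposition applies to $V'=V+W$, with one and the same set $F$, at every cell $x_0$ of $\Lambda$ whose distance from the complement exceeds $2/h$. The other cells form a fraction $O(h)$ of $\Lambda$. Averaging over $\Lambda$ gives, for small $g$,
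\[
\nu_{V+W}(\R\setminus(F_0\cup F))\le(1-c)S+3\e .
\]
Take $f'=V+W_j$ with $W_j$ from Lemma~\ref{l.per}(ii) and $j$ large. By semicontinuity, this costs at most one further $\e$.
\end{proof}

The constant $c$ does not depend on $f$, so we can apply the claim repeatedly. Given $\eta>0$, choose $l$ with $(1-c)^l<\eta/2$. Start from the trivial bound $S^{(i)}_{s,\eta/(l+1)}(f)\le1$ and apply the claim $l$ times, with $\eta'=\eta/(l+1)$ and small $\e$. This shows that the open set $\{f:S^{(i)}_{s,\eta}(f)<\eta\}$ is dense. Intersect these sets over $i=1,2$ and $(s,\eta)=(1/j,2^{-j})$, $j\ge1$. By Lemma~\ref{l.dim}, we obtain a dense $G_\delta$ set on which $\nu_f$ and all the measures $\mu_{V_{f,\omega},0}$ are zero-dimensional.

The function $f\mapsto\sup_{\omega,E}\mu_{V_{f,\omega},0}(\{E\})$ is upper semicontinuous and vanishes at periodic $f$. Its zero set is therefore a dense $G_\delta$ as well. Let $\mathcal F$ be the intersection of the two sets.

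For $f\in\mathcal F$, translating $\omega$ shows that all the measures $\mu_{V_{f,\omega},\ell}$ are continuous and zero-dimensional. The vectors $\one_\ell$ form a countable basis, so the same is true of every spectral measure.
\end{proof}

\begin{remark}
Theorem~\ref{t.main} is a statement about measures. It does not assert that the spectrum as a set has Lebesgue measure zero, because each step leaves some states untrapped. Also, unlike the one-dimensional theorem of \cite{dg2}, it does not treat all coupling constants at once. By the Kuratowski--Ulam theorem, its conclusions do hold for $\lambda f$ when $f$ is generic and $\lambda$ lies in a residual set depending on $f$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t.qp}]
Let $\nu_{\gamma,f}$ be defined as in \eqref{e.dos}, with Haar measure on $\T^q$. It is weakly continuous in $(\gamma,f)$. If $\gamma$ has finite order, all the potentials are periodic. As above, it follows that for a generic pair $(\gamma,f)$ none of the operators has an eigenvalue. If $\nu_{\gamma,f}$ is zero-dimensional, then for almost every $\omega$ all spectral measures are singular. By Lemma~\ref{l.dim} and the Kuratowski--Ulam theorem, it therefore suffices to prove that the open set $\{(\gamma,f):D_{s,\eta}(\nu_{\gamma,f})<\eta\}$ is dense.

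Start with $\gamma$ of finite order, any $f$, and $\e>0$. The associated potentials form a compact subset of $\ell^\infty(\Z^d)$. Choose an $\e/2$-net of it with $l$ elements, and apply Theorem~\ref{t.main}(ii) for the profinite completion of $\Z^d$, together with semicontinuity. We obtain periodic potentials $V_1,\dots,V_l$ with $D_{s,\eta/l}(\nu_{V_i})<\eta/2$ such that every potential of the family is within $\e$ of one of them. Hence there are an $(s,\eta)$-thin set $F$ and a continuous $\varphi:\R\to[0,1]$, equal to $1$ outside $F$, with $\int\varphi\,d\nu_{V_i}<\eta/2$ for all $i$.

Approximating $\varphi$ by polynomials, we find a cube $\Lambda\subset\Z^d$ such that
\[
\frac1{\#\Lambda}\sum_{\ell\in\Lambda}\int\varphi\,d\mu_{V,\ell}<\frac{2\eta}3
\]
whenever $\|V\|_\infty\le\|f\|_\infty+2\e$ and $V$ agrees with some $V_i$ on $\Lambda$. Choose $\gamma'$ that generates a free action and is so close to $\gamma$ that the potentials change by less than $\e$ on $\Lambda$.

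We use the Rokhlin lemma for free measure-preserving $\Z^d$-actions \cite{kw}. It provides a measurable set $X\subset\T^q$ whose translates $X+\ell\cdot\gamma'$, $\ell\in\Lambda$, are disjoint and cover all but measure $\eta/6$. For $\omega\in X$, let $i(\omega)$ be the first index for which $V_i$ is within $\e$ of the potential given by $(\gamma,f,\omega)$. Put
\[
f'(\omega+\ell\cdot\gamma')=V_{i(\omega)}(\ell)\qquad(\omega\in X,\ \ell\in\Lambda),
\]
and $f'=f$ elsewhere. Then $|f'-f|\le2\e$ and $\int\varphi\,d\nu_{\gamma',f'}<\eta$.

Finally, approximate $f'-f$ almost everywhere by continuous functions bounded by $2\e$. By dominated convergence, the last inequality persists for some continuous $f''$ with $\|f''-f\|_\infty\le2\e$. Thus $D_{s,\eta}(\nu_{\gamma',f''})<\eta$, as required.
\end{proof}

\end{document}
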